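\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Exp}[1]{\mathbb{E}\!\left[#1\right]}
\newcommand{\avg}[1]{\langle #1 \rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dstar}{d^\star_k}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The threshold for random regular exact cover, without counting cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a $d$-regular instance of \textsc{Exact Cover}, or \textsc{Positive 1-in-$k$ SAT}, every variable occurs $d$ times and every clause needs exactly one of its $k$ variables to be true. For each $k \ge 3$, random instances are known to be satisfiable with high probability all the way up to the first moment bound on $d$. The existing proofs use small subgraph conditioning. We give a short, self-contained proof that uses neither that method nor any information about cycles, and that does not need the constant in the second moment. It rests on the observation that a certain weighted count of the solutions is unchanged when two edges are switched.
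\end{abstract}

\section{Introduction}

Fix integers $k \ge 3$ and $d \ge 1$. Take $n$ variables with $d$ \emph{copies} each, and $m = dn/k$ clauses with $k$ \emph{slots} each. The random formula $F_{n,d,k}$ is given by a uniformly random bijection $\pi$ from copies to slots. A set $T$ of variables, which we call the true ones, is a \emph{solution} if in every clause exactly one slot holds a copy of a variable in $T$. This forces $|T| = n/k$, so throughout $n$ tends to infinity along multiples of $k$.

We give a new proof of the following theorem.

\begin{theorem}[\cite{cfmr,moore}]
\label{thm:main}
For $k \ge 3$, put
\[
\dstar = 1 + \frac{\ln k}{-(k-1) \ln (1-1/k)} \, .
\]
The probability that $F_{n,d,k}$ has a solution tends to $1$ if $d < \dstar$, and to $0$ if $d > \dstar$.
\end{theorem}

Cooper, Frieze, Molloy and Reed~\cite{cfmr} found this threshold in the dual language of perfect matchings in regular hypergraphs. The formulation above is Moore's~\cite{moore}. In both papers the second moment of the number $Z$ of solutions gives satisfiability with probability bounded away from zero, and the small subgraph conditioning method of Robinson and Wormald~\cite{rw,janson} raises this to $1-o(1)$. That method has remained the standard tool for such problems~\cite{pp,fpg}. Besides the conditioning theorem itself, it requires a joint Poisson limit for the numbers of short cycles, all their joint factorial moments weighted by $Z$, the exact limit of $\Exp{Z^2}/\Exp{Z}^2$, and a check that this limit agrees with a series over cycle lengths.

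Our proof needs none of these. Suppose that a copy of $u$ and a copy of $v$ trade slots. The solutions in which $u$ and $v$ have the same truth value are unaffected. If we weight these solutions correctly, this says that $Z(1+C_{uv})$ does not change, where $C_{uv}$ is a correlation between $u$ and $v$ in a random solution. The second moment calculation shows that these correlations are small. So a switch has little effect on $\ln(Z + \eps \Exp{Z})$, and the variance of this logarithm is too small for $Z$ to vanish with constant probability. The only outside facts we use are Stirling's formula and textbook inequalities.

Several ingredients are borrowed. The counting formulas in Section~\ref{sec:moments}, and the use of the single inflection point of the rate function, follow~\cite{moore}. The idea of replacing subgraph conditioning by a martingale bound on the variance of $\ln(Z+\eps\Exp{Z})$ is due to Ding, Sly and Sun~\cite{dss-nae,dss-is}, and theirs is the closest earlier argument. Working in much harder models, they control the increments by Fourier analysis on the boundary of a large neighborhood of a clause. Controlling the lower tail of a partition function by a second moment weighted by the overlap goes back to Talagrand's work on spin glasses~\cite{talagrand}; see also~\cite{moreno}. What we add is the switching identity~\eqref{eq:invariant}, together with Lemma~\ref{lem:bad}, which handles the switches that could destroy every solution. These replace all analysis of the formula's local structure.

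Implied constants depend only on $k$ and $d$, and $f \asymp g$ means that $f/g$ lies between two positive constants. We set $N = n/k$ and $q = 1-1/k$, and write $h(x) = -x \ln x - (1-x)\ln(1-x)$.

\section{The first and second moments}
\label{sec:moments}

This section proves the unsatisfiable half of Theorem~\ref{thm:main}, and then two estimates on the overlap of a pair of solutions. By Stirling's formula, uniformly for $M \ge 1$ and $0 \le i \le M$,
\begin{equation}
\label{eq:stirling}
\binom{M}{i} \asymp \sqrt{\frac{M}{(i+1)(M-i+1)}} \; \e^{M h(i/M)} \, ,
\qquad \text{and so} \qquad
\binom{M}{i} \bigg/ \binom{dM}{di} \asymp \e^{-(d-1) M h(i/M)} \, .
\end{equation}
In each relation, the ratio of the two sides converges to a positive constant as $\min(i,M-i) \to \infty$.

\begin{lemma}
\label{lem:first}
If $d > \dstar$, then $\Pr[Z>0] \to 0$.
\end{lemma}

\begin{proof}
The $m$ copies of a given set of $N$ variables occupy a uniformly random set of $m$ slots, and $k^m$ such sets meet every clause once. Hence, for every $d$,
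\begin{equation}
\label{eq:first}
\Exp{Z} = k^m \binom{n}{N} \bigg/ \binom{dn}{dN} \asymp \e^{N\phi} \, ,
\end{equation}
where
\[
\phi = d \ln k - (d-1) k \,h(1/k) = \ln k + (d-1)(k-1) \ln (1-1/k) \, .
\]
Since $\phi$ has the sign of $\dstar - d$, Markov's inequality finishes the proof.
\end{proof}

For a set $T$ of $N$ variables, define the \emph{spin} of the variable $v$ by
\[
\sigma_v(T) = \frac{k \,\mathbf{1}[v \in T] - 1}{\sqrt{k-1}}
= \begin{cases} \sqrt{k-1} & v \in T \\ -1/\sqrt{k-1} & v \notin T \, . \end{cases}
\]
The \emph{overlap} of two such sets is $R = n^{-1/2} \sum_v \sigma_v(T) \,\sigma_v(T')$. If $|T \setminus T'| = j = wN$, it equals
\[
r_j = \frac{k^2 (N-j) - n}{(k-1)\sqrt{n}} = \sqrt{n} \,(1 - w/q) \, .
\]
For a fixed formula, let $\avg{\cdot}$ denote the average over independent, uniformly random solutions $T$ and $T'$. All such averages are defined to be $0$ if there is no solution. Finally, let $W = Z/\Exp{Z}$.

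\begin{lemma}
\label{lem:second}
If $d < \dstar$, there is a constant $\beta > 0$ such that
\[
\Exp{W^2 \avg{\e^{\beta R^2}}} = O(1)
\qquad \text{and} \qquad
\Exp{W^2 \avg{R}} = o(1) \, .
\]
\end{lemma}

\begin{proof}
Let $a_j \Exp{Z}^2$ be the expected number of ordered pairs of solutions with $|T \setminus T'| = j$. The two expectations in the lemma are $\sum_j a_j \e^{\beta r_j^2}$ and $\sum_j a_j r_j$.

Condition on a given $T$ being a solution, and on the slots its copies occupy. Then $T'$ is a solution exactly when the $dj$ copies of $T' \setminus T$ take one of the $k-1$ free slots in each of the $dj$ clauses covered by $T \setminus T'$. There are $d(k-1)N$ free slots in all, so
\begin{equation}
\label{eq:aj}
a_j = \frac{(k-1)^{dj}}{\Exp{Z}} \binom{N}{j} \binom{(k-1)N}{j} \bigg/ \binom{d(k-1)N}{dj}
\asymp \sqrt{\frac{N}{(j+1)(N-j+1)}} \; \e^{N \psi(j/N)} \, ,
\end{equation}
where
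\[
\psi(w) = h(w) + dw \ln (k-1) - (d-1)(k-1) \,h\!\left( \frac{w}{k-1} \right) - \phi \, .
\]
As in~\eqref{eq:stirling}, the ratio of the two sides of~\eqref{eq:aj} converges as $\min(j,N-j) \to \infty$.

Substitution gives $\psi(q) = \psi'(q) = 0$ and $\psi(0) = -\phi < 0$. Moreover,
\[
w(1-w) \,\psi''(w) = (d-1)(k-1) \,\frac{1-w}{k-1-w} - 1
\]
is nonincreasing, and tends to $-1$ as $w \to 1$. So for some $w_0 \in [0,1)$, the function $\psi$ is convex on $[0,w_0]$ and has $\psi'' < 0$ on $(w_0,1)$. We must have $q > w_0$, since otherwise convexity would give $\psi(0) \ge 0$. Thus $\psi''(q) < 0$, and $\psi$ is negative on $[w_0,1] \setminus \{q\}$. It is also negative on $[0,w_0]$, being convex there and negative at both ends. Therefore $\psi(w)/(w-q)^2$ extends to a continuous negative function on $[0,1]$, and for some constant $\beta > 0$ we have $N\psi(j/N) \le -3\beta r_j^2$ for all $j$.

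If $|j/N - q| \le 1/(2k)$, the square root in~\eqref{eq:aj} is $O(n^{-1/2})$. Otherwise it is at most $1$ and $r_j^2 = \Omega(n)$, so that $\e^{-\beta r_j^2} = O(n^{-1/2})$. In either case
\[
a_j = O\big( n^{-1/2} \,\e^{-2\beta r_j^2} \big) \, .
\]
The $r_j$ form an arithmetic progression with spacing $k/(q\sqrt{n})$, so $\sum_j a_j \e^{\beta r_j^2} = O(1)$. This is the first claim.

For the second, fix $L > 0$. Taylor's theorem at $q$ gives $a_j = (A+o(1)) \,n^{-1/2} \,\e^{-\gamma r_j^2}$ uniformly for $|r_j| \le L$, with constants $A$ and $\gamma$ whose values do not matter. Hence $\sum_{|r_j| \le L} a_j r_j$ tends to a multiple of $\int_{-L}^{L} r \,\e^{-\gamma r^2} \,\mathrm{d}r = 0$. The other terms total at most $L^{-1} \sum_j a_j r_j^2 = O(1/L)$ in absolute value, and $L$ is arbitrary.
\end{proof}

\section{Switching}

To \emph{switch} two copies $s$ and $t$ is to exchange their slots. We write $\pi^{st}$ for the resulting bijection, which is again uniformly random. Define
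\[
C_{uv} = \avg{\sigma_u(T) \,\sigma_v(T)} \, .
\]
The weight $1 + \sigma_u(T) \,\sigma_v(T)$ is $0$ if exactly one of $u,v$ is in $T$, and exceeds $1$ otherwise. In particular $C_{uv} \ge -1$. Now switch a copy of $u$ with a copy of $v$. If $T$ has nonzero weight, every slot sees the same truth value as before, so $T$ is a solution after the switch if and only if it was one before. Therefore
\begin{equation}
\label{eq:invariant}
Z \,(1 + C_{uv}) = \sum_{\text{solutions } T} \big( 1 + \sigma_u(T) \,\sigma_v(T) \big)
\quad \text{is unchanged by the switch.}
\end{equation}

To pass from switches to variances we use a standard inequality of Efron--Stein type. It is a weak form of the spectral gap bound for random transpositions~\cite{ds}, and we include its proof.

\begin{lemma}
\label{lem:var}
For every real function $G$ of $\pi$,
\[
\Var G \le \frac{dn}{2} \,\max_{s,t} \,\Exp{\big( G(\pi) - G(\pi^{st}) \big)^2} \, .
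\]
\end{lemma}

\begin{proof}
Number the copies $1,\ldots,dn$, and let $G_s(\pi) = \Exp{G \mid \pi(1),\ldots,\pi(s)}$. Then $\Var G = \sum_s \Exp{(G_s - G_{s-1})^2}$. Fix $s$, choose $t$ uniformly from $\{s,\ldots,dn\}$ independently of $\pi$, and let $\pi' = \pi^{st}$. Given $\pi(1),\ldots,\pi(s-1)$, the slots $\pi(s)$ and $\pi'(s)$ are independent and uniform among the unused ones. Given these two slots as well, each of $\pi$ and $\pi'$ is a uniform completion of its first $s$ values. These two facts and Jensen's inequality give
\[
\Exp{(G_s - G_{s-1})^2}
= \tfrac12 \,\Exp{\big( G_s(\pi) - G_s(\pi') \big)^2}
\le \tfrac12 \,\Exp{\big( G(\pi) - G(\pi') \big)^2} \, .
\]
Now sum over $s$.
\end{proof}

The overlap controls the correlations in~\eqref{eq:invariant}. Indeed, writing the square of an average over $T$ as an average over $T$ and $T'$ gives
\begin{equation}
\label{eq:replica}
\sum_u \avg{\sigma_u(T)}^2 = \sqrt{n} \,\avg{R} \, , \qquad
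\sum_v C_{uv}^2 = \sqrt{n} \,\avg{\sigma_u(T) \,\sigma_u(T') \,R} \, , \qquad
\sum_{u,v} C_{uv}^2 = n \avg{R^2} \, .
\end{equation}
We will take the logarithm of~\eqref{eq:invariant}, so pairs for which $1+C_{uv}$ is near $0$ need separate treatment. Call an ordered pair $(u,v)$ \emph{bad} if $C_{uv} < -4/5$, and let $B$ be the number of bad pairs.

\begin{lemma}
\label{lem:bad}
If $d < \dstar$, then $\Exp{W^2 B} = o(n)$.
\end{lemma}

\begin{proof}
Fix a satisfiable formula. The fraction of solutions in which $u$ and $v$ are both false is at most $1 + C_{uv}$, which for a bad pair is less than $1/5$. So one member of each bad pair is true in more than $2/5$ of the solutions. Such a variable $u$ has $\avg{\sigma_u(T)} > (2k/5-1)/\sqrt{k-1}$, a positive constant because $k \ge 3$. By the first identity in~\eqref{eq:replica} there are $O(\sqrt{n} \,\avg{R})$ such variables, and by the second each lies in $O(\sqrt{n} \,\avg{|R|})$ bad pairs. Thus $B = O(n \avg{R} \avg{|R|})$.

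The first identity also shows that $\avg{R} \ge 0$. By the Cauchy--Schwarz and Jensen inequalities and Lemma~\ref{lem:second},
\[
\Exp{W^2 \avg{R} \avg{|R|}}^2
\le \Exp{W^2 \avg{R}} \,\Exp{W^2 \avg{|R|^3}}
= o(1) \cdot O(1) \, . \qedhere
\]
\end{proof}

Letting $\eps \to 0$ in the next statement shows that $\Pr[Z = 0] \to 0$ for $d < \dstar$. Together with Lemma~\ref{lem:first}, this proves Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:tail}
If $d < \dstar$ and $0 < \eps \le 1/16$, then
\[
\limsup_{n \to \infty} \,\Pr[W \le \eps] = O\!\left( \frac{1}{\ln (1/\eps)} \right) .
\]
\end{theorem}

\begin{proof}
Let
\[
G = \ln (W + \eps) \, , \qquad
\theta = \frac{W}{W+\eps} \, , \qquad
\ell_{uv} = \ln (1 + \theta C_{uv}) \, .
\]
By~\eqref{eq:invariant}, switching a copy $s$ of $u$ with a copy $t$ of $v$ preserves $G + \ell_{uv} = \ln \big( \eps + W(1+C_{uv}) \big)$. Since $\pi$ and $\pi^{st}$ have the same distribution,
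\[
\Exp{\big( G(\pi) - G(\pi^{st}) \big)^2}
= \Exp{\big( \ell_{uv}(\pi) - \ell_{uv}(\pi^{st}) \big)^2}
\le 4 \,\Exp{\ell_{uv}^2} \, .
\]
The left side is $0$ if $u = v$, and by symmetry the right side is the same for all $u \ne v$. Lemma~\ref{lem:var} therefore gives
\[
\Var G \le \frac{2d}{n-1} \sum_{u \ne v} \Exp{\ell_{uv}^2} \, .
\]

If $(u,v)$ is not bad then $|\ell_{uv}| \le 5\theta |C_{uv}|$, because $|\ln(1+x)| \le 5|x|$ for $x \ge -4/5$. If it is bad then $|\ell_{uv}| \le -\ln(1-\theta) = \ln(1+W/\eps) \le W/\eps$. So by the third identity in~\eqref{eq:replica},
\[
\sum_{u \ne v} \ell_{uv}^2 \le 25 \,n \,\theta^2 \avg{R^2} + W^2 B / \eps^2 \, .
\]
For fixed $\eps$, the last term has expectation $o(n)$ by Lemma~\ref{lem:bad}. For the other term, apply $\ln y \le y$ to $y = \eps^2 \e^{\beta R^2}$ to get $\beta R^2 \le 2\ln(1/\eps) + \eps^2 \e^{\beta R^2}$. As $\theta \le 1$ and $\eps\theta \le W$, Lemma~\ref{lem:second} yields
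\[
\beta \,\Exp{\theta^2 \avg{R^2}} \le 2 \ln (1/\eps) + \Exp{W^2 \avg{\e^{\beta R^2}}} = O\big( \ln(1/\eps) \big) \, .
\]
Combining the last three displays,
\begin{equation}
\label{eq:upper}
\limsup_{n \to \infty} \,\Var G = O\big( \ln(1/\eps) \big) \, .
\end{equation}

On the other hand, $\Exp{W} = 1$, and $\Exp{W^2} = O(1)$ by Lemma~\ref{lem:second}. So the Paley--Zygmund inequality gives $\Pr[W \ge 1/2] \ge 1/(4\,\Exp{W^2}) = \Omega(1)$. The values of $G$ on the events $W \ge 1/2$ and $W \le \eps$ differ by at least $\ln (1/(4\eps)) \ge \frac12 \ln(1/\eps)$. The variance is half the mean squared difference of two independent samples, so
\[
\Var G \ge \tfrac14 \ln^2 (1/\eps) \,\Pr[W \ge 1/2] \,\Pr[W \le \eps] \, .
\]
Comparing this with~\eqref{eq:upper} proves the theorem.
\end{proof}

\end{document}
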